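\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Slightly obtuse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a subset of $\R^d$ {\it $\eps$-nonobtuse} if every angle it determines has cosine at least $-\eps$. For $\eps=0$ the largest such set has $2^d$ points. We show that the maximum is $(2+o(1))^d$ exactly when $\eps=o(1/\sqrt d)$, and that for $\eps=t/\sqrt d$ it is at most exponential in $d$ exactly when $t<1$. Consequently, superexponentially many points always determine an angle of at least $\pi/2+(1-o(1))/\sqrt d$, and the constant $1$ is sharp.
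\end{abstract}

Let $0\le\eps<1$. Call a set $X\subset\R^d$ {\it $\eps$-nonobtuse} if
$$
\langle y-x,z-x\rangle\ge-\eps\|y-x\|\,\|z-x\|\qquad\text{for all }x,y,z\in X,
$$
and let $N(d,\eps)$ be the largest size of such a set. In 1962 Danzer and Gr\"unbaum \cite{DG} proved Erd\H os's conjecture that
$$
N(d,0)=2^d.
$$

The 1983 paper of Erd\H os and F\"uredi \cite{EF} opens with two problems left by this theorem. One asks for the largest size $f(d)$ of a set with only acute angles. Zakharov \cite{Z} constructed such sets of size $2^{d/2}$, and by the subsequent work of Gerencs\'er and Harangi \cite{GH1,GH2} the answer is known up to a factor of two:
$$
2^{d-1}+1\le f(d)\le\Big(1-\frac{c}{d\log(d+1)}\Big)2^d.
$$

The other problem asks by how much the greatest angle must exceed $\pi/2$ once there are more than $2^d$ points. Here much less is known. Erd\H os and F\"uredi obtained estimates for angles close to $\pi$. In 2016 Kupavskii \cite{K} showed by a limiting argument that $N(d,\eps)=2^d$ for some $\eps=\eps(d)>0$. In 2020 Kupavskii and Zakharov \cite{KZ} observed that for fixed $\eps>0$ and large $d$
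$$
2^{c^d}<N(d,\eps)<2^{C^d},
$$
where $c,C>1$ depend on $\eps$. In 2022 Lim and McCann \cite{LM} gave an explicit upper bound for $\eps<1/d$, where the points are in convex position. Their bound is $d^{(1/2+o(1))d}$ already at $\eps=0$. For $\eps\ge1/d$ we know of no earlier upper bound better than doubly exponential.

In this note we find where the Danzer--Gr\"unbaum bound stops giving the right exponent, and where exponential growth ends altogether. Both changes occur at the scale $1/\sqrt d$.

\begin{theorem}\label{thm1}
For every $\beta>2$ there is $t>0$ such that
$$
N(d,t/\sqrt d)\le\beta^d\qquad\text{for all }d.
$$
On the other hand, $N(d,t/\sqrt d)\ge2^{(1+t^2/2-o(1))d}$ for every fixed $t\in(0,1]$. Thus $N(d,\eps)=(2+o(1))^d$ if and only if $\eps=o(1/\sqrt d)$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $t\in(0,1)$ there is $C(t)$ such that
$$
N(d,t/\sqrt d)\le C(t)^d\qquad\text{for all }d.
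$$
On the other hand, $N(d,1/\sqrt d)^{1/d}\to\infty$, and $N(d,t/\sqrt d)\ge2^{(1-o(1))d^{3/2}}$ for every fixed $t>1$.
\end{theorem}

Let $\alpha_d(n)$ be the infimum, over all $n$-point sets in $\R^d$, of the greatest angle in the set. The two theorems immediately give the following.

\begin{corollary}
Fix $\beta>2$, let $d\to\infty$, and let $\beta^d\le n\le2^{d^{3/2}/2}$. Then $\alpha_d(n)-\pi/2$ has order $1/\sqrt d$. If in addition $n^{1/d}\to\infty$, then
$$
\alpha_d(n)=\frac\pi2+\frac{1+o(1)}{\sqrt d}.
$$
\end{corollary}

For larger $\eps$ a much cruder argument reduces the problem to packing lines. Let $M(d,\eps)$ be the largest number of unit vectors in $\R^d$ whose pairwise scalar products are less than $\eps$ in absolute value.

\begin{prop}\label{prop}
If $\eps,\delta>0$ and $\eps+\delta<1$, then
$$
M(d,\eps)\le\log_2N(d,\eps)\le3d\,\lceil\log_2(16/\delta)\rceil\,M(d,\eps+\delta).
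$$
\end{prop}

We do not determine the order of $\alpha_d(n)-\pi/2$ for $2^d<n\le(2+o(1))^d$. This range includes the value $n=2^d+1$ singled out in \cite{EF}, for which the order is smaller: the lower bound in Proposition~\ref{prop}, applied to the vertices of a regular simplex, gives $O(1/d)$.

The new part of the theorems is the upper bounds. The lower bounds combine the construction of \cite{S,EF,KZ} with known systems of nearly orthogonal vectors. The packing argument of \cite{DG} does not apply directly for any $\eps>0$, because the distances in $X$ may have very different orders of magnitude. We therefore look at $X$ from one well chosen point, one scale at a time. For Theorem~\ref{thm1} we bring the scales to comparable sizes and add them up. The result is a code for the Gaussian channel, and decoding it is an iterated form of the Danzer--Gr\"unbaum packing. For Theorem~\ref{thm2} we use the near-orthogonality of distant scales, as in \cite{K}, and the trace argument of Welch \cite{We}.

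\medskip

Logarithms are natural unless a base is shown, and $B(x,r)$ is the closed ball. A set is {\it $r$-separated} if all distances in it exceed $r$. We write $H$ for entropy, $\|\cdot\|_F$ for the Frobenius norm, and $G$ for a standard Gaussian vector. We need five standard facts.

{\it Gaussian channel} \cite{CT}. Let $\xi$ take finitely many values, let $Z\in\R^d$ be a function of $\xi$, and let $G$ be independent of $\xi$. Then for $\eta>0$
$$
H(\xi)-H(\xi\mid Z+\eta G)\le\frac d2\log\Big(1+\frac{\E\|Z\|^2}{\eta^2d}\Big).
$$

{\it Fano's inequality} \cite{CT}. If $\xi$ takes $m$ values and can be recovered from $S$ with error probability at most $p\le1/2$, then $H(\xi\mid S)\le p\log(em/p)$.

{\it Hoeffding's lemma} \cite{Ho}. If $|\zeta|\le a$, then $\E e^{s(\zeta-\E\zeta)}\le e^{s^2a^2/2}$ for all $s\in\R$.

{\it Sudakov's inequality} \cite{V}. If $P$ is a finite nonempty $r$-separated set in a Euclidean space, then $\E\max_{p\in P}\langle G,p\rangle\ge c\,r\sqrt{\log|P|}$, with $c>0$ absolute.

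{\it Mirsky's inequality} \cite{M}. For matrices $U,U'$ of the same size, the decreasingly ordered singular values satisfy $\sum_i(\sigma_i(U)-\sigma_i(U'))^2\le\|U-U'\|_F^2$.

\medskip

The following lemma chooses the point of view. The random ordering in its proof is the one behind the Caro--Wei bound for independent sets (see \cite{AS}).

\begin{lemma}\label{scales}
Let $X\subset\R^d$ be finite and nonempty, let $b>1$, and let $L$ be a positive integer. There are a point $x\in X$ and nonempty $b^j$-separated sets $Y_j\subset X\cap B(x,b^{j+L})$, $j\in\Z$, such that
$$
\sum_j\log|Y_j|\ge L\log|X|.
$$
\end{lemma}

Note that $|Y_j|=1$ for all but finitely many $j$.

\begin{proof}
Fix $i\in\{0,\dots,L-1\}$ and put $r_k=b^{i+kL}$. Let $P_k(x)$ be the largest size of an $r_k$-separated subset of $X\cap B(x,r_{k+1})$. Choose $k_0<k_1$ so that $X$ is $r_{k_0}$-separated and has diameter at most $r_{k_1}$. Define positive weights on $X$ by
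$$
w_{k_0}(y)=1,\qquad w_{k+1}(y)=\frac{w_k(y)}{w_k(B(y,r_{k+1}))},
$$
where the weight of a set is the total weight of the points of $X$ in it.

Every $A\subset X$ has an $r_k$-separated subset of size at least $w_k(A)$. This is clear for $k=k_0$. For $k>k_0$, give each $y\in X$ an independent exponential clock of rate $w_{k-1}(y)$, and select $y$ if its clock is the first to ring in $B(y,r_k)$. The selected points are $r_k$-separated, and $y$ is selected with probability $w_k(y)$.

It follows that $P_k(x)\ge w_k(B(x,r_{k+1}))=w_k(x)/w_{k+1}(x)$. Multiplying over $k_0\le k<k_1$ and summing over $x$, we get
$$
\sum_{x\in X}\prod_kP_k(x)^{-1}\le w_{k_1}(X)=1.
$$
By Jensen's inequality the average of $\sum_k\log P_k(x)$ over $x\in X$ is at least $\log|X|$. Add these inequalities for the $L$ values of $i$, and take a point $x$ for which the sum is at least its average.
\end{proof}

The angle condition enters through one inequality. Let $X$ be $\eps$-nonobtuse, let $y,z,z'\in X$ with $z\ne z'$, and put $\nu=(z'-z)/\|z'-z\|$. The angles at $z$ and at $z'$ give
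\begin{equation}\label{slab}
\langle z,\nu\rangle-\eps\|y-z\|\le\langle y,\nu\rangle\le\langle z',\nu\rangle+\eps\|y-z'\|.
\end{equation}
In particular,
\begin{equation}\label{far}
|\langle y,z'-z\rangle|\le(\eps\|y\|+2r)\,\|z'-z\|\qquad\text{if }\|z\|,\|z'\|\le r.
\end{equation}

Whenever we apply Lemma~\ref{scales}, we move the origin to $x$ and put
$$
h_j=\log|Y_j|,\qquad J=\{j:|Y_j|\ge2\}.
$$
Suppose that $L=1$. For $j\in J$ choose $y_j\in Y_j$ with $\|y_j\|>b^j/2$, and put $u_j=y_j/\|y_j\|$. Applying \eqref{far} with $y=y_i$, $z=0$, $z'=y_j$ for $i\ge j$, we obtain
\begin{equation}\label{lines}
|\langle u_i,u_j\rangle|\le\eps+4b^{1-|i-j|}\qquad(i,j\in J).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
We may assume $\beta\le3$. For an integer $L\ge16$ put
$$
\delta=L^{-1/2},\qquad\lambda=1+\delta,\qquad b=2\lambda^2,\qquad
\eta=\frac{\delta}{4b^L\sqrt{L+2}},\qquad t=\eta\sqrt{\frac{\delta}{24L}}.
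$$
Since $b\to2$ as $L\to\infty$, we can fix $L$ so that
\begin{equation}\label{choice}
\log b+\frac{3\log L}{L}\le(1-\delta)\log\beta.
\end{equation}
Let $X$ be $\eps$-nonobtuse with $\eps=t/\sqrt d$. It suffices to prove $|X|\le\beta^d$ when $2\le|X|\le4^d$, because a larger set would have a subset of size $4^d$.

Apply Lemma~\ref{scales} and put $h=\sum_jh_j$. Deleting a point from a set $Y_j$ with $j\in J$ lowers $h$ by at most $\log2$. So we may assume that
$$
L\log|X|\le h\le L\log|X|+\log2\le3Ld.
$$
Define positive numbers $a_j$ and $R_j$ by
$$
a_j^2=\sum_i\lambda^{-2|i-j|}h_i,\qquad R_j=\frac{b^{j+L}}{a_j}.
$$
Then $a_j^2\ge h_j$ and $a_{j+1}\le\lambda a_j$, whence $R_{j+1}\ge2\lambda R_j$. Summing geometric series, we get
\begin{equation}\label{sums}
\sum_ja_j^2=\frac{\lambda^2+1}{\lambda^2-1}\,h\le\frac{6Ld}{\delta},\qquad
\sum_{i>j}\frac{R_j}{R_i}\le\frac1{1+2\delta}\le1-\delta.
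\end{equation}

From now on all indices run over $J$. Let $\xi=(\xi_j)$ consist of independent uniformly random points $\xi_j\in Y_j$. With an independent Gaussian vector $G\in\R^d$, put
$$
S=\sum_j\frac{\xi_j-\E\xi_j}{R_j}+\eta G.
$$
The terms of the sum are independent and centered, and the $j$th has mean square norm at most $a_j^2$. The bound for the Gaussian channel gives
\begin{equation}\label{capacity}
h-H(\xi\mid S)\le\frac d2\log\Big(1+\frac{6L}{\delta\eta^2}\Big)\le d\,(L\log b+3\log L).
\end{equation}

We show that $S$ nearly determines $\xi$, working from the smallest scale upwards. Fix $j$. If we know $S$ and all $\xi_i$ with $i<j$, then we know
$$
S_j=\xi_j+R_j\Big(\sum_{i>j}\frac{\xi_i-\E\xi_i}{R_i}+\eta G\Big).
$$
For each unordered pair of distinct points $z,z'\in Y_j$ fix an order, and let $\nu=(z'-z)/\|z'-z\|$. For $i>j$ write $\langle\xi_i,\nu\rangle=p_i+e_i$, where $p_i$ is the nearest point to $\langle\xi_i,\nu\rangle$ in the interval $[\langle z,\nu\rangle,\langle z',\nu\rangle]$. This interval has length $\|z'-z\|$. By \eqref{slab},
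$$
|e_i|\le2\eps b^{i+L}=2\eps a_iR_i.
$$
We have
\begin{equation}\label{split}
\langle S_j-\xi_j,\nu\rangle=\sum_{i>j}\frac{R_j}{R_i}(p_i-\E p_i)+R_j\zeta,\qquad
\zeta=\sum_{i>j}\frac{e_i-\E e_i}{R_i}+\eta\langle G,\nu\rangle.
\end{equation}
By \eqref{sums}, the first sum in \eqref{split} always lies in a nonrandom interval of length $(1-\delta)\|z'-z\|$. Extend this interval by $\delta b^j/2$ at both ends and call the result $I_{zz'}$. Since $Y_j$ is $b^j$-separated, $I_{zz'}$ is shorter than $\|z'-z\|$.

The terms of $\zeta$ are independent, and $\sum_i4\eps^2a_i^2\le24Lt^2/\delta=\eta^2$. Hoeffding's lemma gives $\E e^{s\zeta}\le e^{s^2\eta^2}$, and therefore
$$
\Pr\Big(R_j|\zeta|\ge\frac{\delta b^j}2\Big)\le2\exp\Big(-\frac{\delta^2a_j^2}{16b^{2L}\eta^2}\Big)
=2e^{-(L+2)a_j^2}\le2|Y_j|^{-L-2}.
$$
There are fewer than $|Y_j|^2/2$ pairs. So, except with probability $2^{-L}$, the point $y=\xi_j$ satisfies
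$$
\langle S_j-y,\nu\rangle\in I_{zz'}\qquad\text{for all pairs }z,z'\in Y_j.
$$
At most one $y\in Y_j$ has this property: if both $z$ and $z'$ had it, then $I_{zz'}$ would contain two numbers differing by $\|z'-z\|$. Hence $\xi_j$ is recovered with error probability at most $2^{-L}$. By Fano's inequality and $h_j\ge\log2$,
$$
H\big(\xi_j\mid S,(\xi_i)_{i<j}\big)\le2^{-L}(1+L\log2+h_j)\le(L+3)2^{-L}h_j\le\delta h_j.
$$
The chain rule gives $H(\xi\mid S)\le\delta h$. Now \eqref{capacity} and \eqref{choice} imply $h\le Ld\log\beta$, and so $|X|\le\beta^d$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}]
Choose $\delta\in(0,1/6)$ so that $b=1+\delta$ satisfies
\begin{equation}\label{gap}
b^4t^2<(1-6\delta)^2.
\end{equation}
In this proof $c,C$ denote positive constants depending only on $t$ and $\delta$. Let $X$ be a finite $\eps$-nonobtuse set with $\eps=t/\sqrt d$, and apply Lemma~\ref{scales} with $L=1$. We must show that $\sum_jh_j\le Cd$. We shall twice use the fact that a symmetric $d\times d$ matrix $T$ satisfies
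\begin{equation}\label{welch}
(\tr T)^2\le d\,\tr T^2.
\end{equation}

First we count the scales. For $T=\sum_{j\in J}u_ju_j^\top$, inequalities \eqref{lines} and \eqref{welch} give
$$
|J|^2\le d\,(\eps^2|J|^2+C|J|)=t^2|J|^2+Cd|J|.
$$
Since $t<1$, it follows that $|J|\le Cd$.

Put $n=\lceil1/\delta\rceil$. A {\it cell} is an $n$-point subset of some $Y_j$ all of whose distances lie in $[D/b,D]$, where $D$ is its diameter. Note that $D>b^j$. The distances in $Y_j$ lie in $(b^j,2b^{j+1}]$, which is covered by at most $C$ intervals $(b^i,b^{i+1}]$. By Ramsey's theorem there is $n_0=n_0(\delta)$ such that any $n_0$ points of $Y_j$ contain a cell. Call $j$ {\it large} if $|Y_j|\ge n_0^2$. The other indices contribute at most $2|J|\log n_0\le Cd$ to $\sum_jh_j$.

Let $\ell$ be the least positive integer with $2b^{-\ell}\le\delta\eps$. Then $\eps\ell\le C$. Cut $\Z$ into blocks of $\ell$ consecutive integers. For a block $Q$, let $h_Q$ be the sum of $h_j$ over the large $j\in Q$. Keep every second block, choosing the parity with the larger sum of $h_Q$, and discard the blocks with $h_Q=0$. It remains to prove that $\sum_Qh_Q\le Cd$ for the blocks that are kept.

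\smallskip
{\it Claim. There is $c_0=c_0(\delta)>0$ with the following property. If $E$ is a linear subspace with $\dim E<c_0h_Q$, then some $Y_j$ with $j\in Q$ contains a cell whose orthogonal projection to $E$ has diameter at most $\delta$ times that of the cell.}
\smallskip

For each large $j\in Q$ take a maximal $(\delta b^j/2)$-separated subset of the projection of $Y_j$. Suppose that one of these subsets has at most $|Y_j|^{1/2}$ points. Then at least $|Y_j|^{1/2}\ge n_0$ points of $Y_j$ project into a ball of radius $\delta b^j/2$, and they contain the required cell.

Otherwise, let $G$ be a standard Gaussian vector in $E$. For each large $j\in Q$, let $v_j$ maximize $\langle G,v\rangle$ over the vectors $v=(z'-z)/b^{j+1}$ with $z,z'\in Y_j$. Sudakov's inequality gives $\E\langle G,v_j\rangle\ge c\sqrt{h_j}$. Whatever the value of $G$, inequality \eqref{far} gives
$$
|\langle v_i,v_j\rangle|\le4\eps+8b^{-|i-j|}.
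$$
Since $\eps\ell\le C$, the Gram matrix of the $v_j$ has absolute row sums at most $C$, and hence norm at most $C$. Thus $\sum_j\langle G,v_j\rangle^2\le C\|G\|^2$. Taking expectations, we get $h_Q\le C\dim E$, which is impossible if $c_0$ is small. This proves the claim.

\smallskip
For a kept block $Q$ put $k_Q=\lceil c_0h_Q/n\rceil$. Choose cells $\Delta_1,\dots,\Delta_{k_Q}$ one by one. To choose $\Delta_s$, apply the claim to the space $E_s$ spanned by the differences within each of $\Delta_1,\dots,\Delta_{s-1}$. This is allowed, since $\dim E_s\le n(k_Q-1)<c_0h_Q$.

Let $U_s$ be the $d\times n$ matrix with columns $(y-\bar y)/(D\sqrt n)$, $y\in\Delta_s$, where $\bar y$ and $D$ are the centroid and the diameter of $\Delta_s$. Then $A(\Delta_s)=U_sU_s^\top$ is the covariance matrix of the cell divided by $D^2$. The trace of a covariance matrix is half the mean square distance between two independent samples. Writing $\pi_s$ for the projection to $E_s$, we therefore have
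$$
\frac{1-\delta}{2b^2}\le\|U_s\|_F^2\le\frac12,\qquad\|\pi_sU_s\|_F^2\le\frac{\delta^2}2.
$$
Form $U$ by placing the matrices $U_s$ side by side, and form $U'$ in the same way from the matrices $U_s-\pi_sU_s$. The latter have mutually orthogonal ranges, so all singular values of $U'$ are at most $1$. Also, $\|U-U'\|_F^2\le\delta^2k_Q/2$.

Let $T_Q$ be obtained from $UU^\top=\sum_sA(\Delta_s)$ by lowering all eigenvalues greater than $1$ to $1$. By Mirsky's inequality and the triangle inequality,
$$
\sqrt{\tr T_Q}\ge\|U\|_F-\|U-U'\|_F\ge(1-3\delta)\sqrt{k_Q/2}.
$$
So, with $\preceq$ denoting the positive semidefinite order,
\begin{equation}\label{block}
0\preceq T_Q\preceq\sum_sA(\Delta_s),\qquad\tr T_Q\ge(1-6\delta)\frac{k_Q}2,\qquad\tr T_Q^2\le\frac{k_Q}2.
\end{equation}

Now take cells $\Delta\subset Y_i$ and $\Delta'\subset Y_j$ from different kept blocks, with diameters $D,D'$ and with $i>j$. Then $i-j>\ell$. For $y\in\Delta$, inequality \eqref{far} shows that the values of $\langle y,\cdot\rangle$ on $\Delta'$ lie in an interval of length
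$$
(\eps+2b^{j-i})\,b^{i+1}D'\le b^2\eps DD'.
$$
Their variance is at most a quarter of the square of this length, so $y^\top A(\Delta')y\le b^4\eps^2D^2/4$. Since $D^2A(\Delta)\preceq\frac1n\sum_{y\in\Delta}yy^\top$, we obtain
$$
\tr\big(A(\Delta)A(\Delta')\big)\le b^4\eps^2/4.
$$
By \eqref{block}, this gives $\tr(T_QT_{Q'})\le b^4\eps^2k_Qk_{Q'}/4$ for $Q\ne Q'$.

Finally, put $K=\sum_Qk_Q$ and apply \eqref{welch} to $T=\sum_QT_Q$. We get
$$
(1-6\delta)^2K^2\le2dK+b^4t^2K^2.
$$
By \eqref{gap} we have $K\le Cd$. Hence $\sum_Qh_Q\le nK/c_0\le Cd$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The lower bound is the construction of \cite{S,EF,KZ}. Let $v_1,\dots,v_m$ be unit vectors with $|\langle v_i,v_j\rangle|<\eps$ for $i\ne j$. For $A\subset\{1,\dots,m\}$ put $x_A=\sum_{i\in A}R^iv_i$. As $R\to\infty$, the direction of $x_{A'}-x_A$ tends to $\pm v_i$, where $i$ is the largest index at which $A$ and $A'$ differ. The sign depends only on $A$ and $i$. So the cosine of every angle tends either to $1$ or to some $\pm\langle v_i,v_j\rangle$ with $i\ne j$. For large $R$ the $2^m$ points are therefore distinct and $\eps$-nonobtuse.

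For the upper bound, apply Lemma~\ref{scales} with $b=2$ and $L=1$ to a finite $\eps$-nonobtuse set $X$. Comparing volumes gives $|Y_j|\le5^d$, so $\log_2|X|\le3d|J|$. By \eqref{lines}, each residue class modulo $\lceil\log_2(16/\delta)\rceil$ contains at most $M(d,\eps+\delta)$ elements of $J$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}]
By Proposition~\ref{prop} it is enough to bound $M(d,t/\sqrt d)$ from below. We use a variant of the Steiner frames of Fickus, Mixon and Tremain \cite{FMT}.

Let $q\equiv3\pmod4$ be a prime. The ratio of consecutive such primes tends to $1$. Paley \cite{P} constructed a Hadamard matrix of order $q+1$. Make its first column constant, delete that column, and divide by $\sqrt q$. The rows become $q+1$ unit vectors in $\{\pm q^{-1/2}\}^q$ with pairwise scalar products $-1/q$ and with $\sum vv^\top=\frac{q+1}qI$. Given a family of $q$-element sets of coordinates, any two sharing at most one element, place a copy of these vectors on each set. All scalar products of distinct vectors are then at most $1/q$ in absolute value.

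For $t>1$, take $q\le\sqrt d$ with $q=(1-o(1))\sqrt d$, and use all $q^2+q$ lines of the affine plane $\mathbb F_q^2$. This gives $M(d,t/\sqrt d)\ge(1-o(1))d^{3/2}$.

For $t=1$, fix $k\ge2$. By Wilson's theorem \cite{Wi}, for all large $n\equiv1\pmod{k(k-1)}$ there is a family of $k$-subsets of an $n$-element set covering every pair exactly once. Each element lies in $r=(n-1)/(k-1)$ of these subsets, and there are $nr/k$ subsets in all. Take the largest such $n$ with $nr/k\le d$, and regard the subsets as coordinates. Take $q\le r$ with $q=(1-o(1))r$, and for each element choose $q$ of the subsets containing it. We get $n(q+1)=(k-o(1))d$ vectors, and
$$
\frac1q=(1+o(1))\sqrt{\frac{k-1}{kd}}<\frac1{\sqrt d}.
$$
Since $k$ is arbitrary, $M(d,1/\sqrt d)/d\to\infty$.

For Theorem~\ref{thm1}, let $0<t\le1$ and $k=\lfloor t^{-2}\rfloor+1\le2t^{-2}$. Using $k+1$ parallel classes of lines in $\mathbb F_q^2$, we get $m=(k+1)q(q+1)$ unit vectors in $\R^{q^2}$ with $\sum vv^\top=(m/q^2)I$. If $\Gamma$ is their Gram matrix, then $(q^2/m)\Gamma$ is an orthogonal projection of rank $q^2$. We pass to the complementary projection, a standard device in this subject (compare \cite{BC}). The matrix
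$$
\frac{mI-q^2\Gamma}{m-q^2}
$$
is the Gram matrix of $m$ unit vectors in $\R^{m-q^2}$, and its off-diagonal entries are at most $1/(kq)$ in absolute value. For the largest $q$ with $m-q^2\le d$ we have
$$
\frac1{kq}=\frac{1+o(1)}{\sqrt{kd}}<\frac t{\sqrt d},\qquad
m=\Big(1+\frac1k-o(1)\Big)d\ge\Big(1+\frac{t^2}2-o(1)\Big)d.
$$
The last assertion of Theorem~\ref{thm1} follows from its two bounds, the monotonicity of $N(d,\eps)$ in $\eps$, and $N(d,0)=2^d$.
\end{proof}

\begin{thebibliography}{GH2}

\bibitem[AS]{AS} N. Alon and J. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[BC]{BC} B. Bukh and C. Cox, {\it Nearly orthogonal vectors and small antipodal spherical codes}, Israel J. Math. 238 (2020), 359--388.

\bibitem[CT]{CT} T. Cover and J. Thomas, {\it Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem[DG]{DG} L. Danzer and B. Gr\"unbaum, {\it \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

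\bibitem[EF]{EF} P. Erd\H os and Z. F\"uredi, {\it The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

\bibitem[FMT]{FMT} M. Fickus, D. Mixon and J. Tremain, {\it Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem[GH1]{GH1} B. Gerencs\'er and V. Harangi, {\it Acute sets of exponentially optimal size}, Discrete Comput. Geom. 62 (2019), 775--780.

\bibitem[GH2]{GH2} B. Gerencs\'er and V. Harangi, {\it An improved upper bound for acute sets}, arXiv:2612.04183.

\bibitem[Ho]{Ho} W. Hoeffding, {\it Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem[K]{K} A. Kupavskii, {\it Number of double-normal pairs in space}, Discrete Comput. Geom. 56 (2016), 711--726.

\bibitem[KZ]{KZ} A. Kupavskii and D. Zakharov, {\it The right acute angles problem?}, European J. Combin. 89 (2020), 103144.

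\bibitem[LM]{LM} T. Lim and R. J. McCann, {\it On the cardinality of sets in $\R^d$ obeying a slightly obtuse angle bound}, SIAM J. Discrete Math. 36 (2022), 1093--1101.

\bibitem[M]{M} L. Mirsky, {\it Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. 11 (1960), 50--59.

\bibitem[P]{P} R. E. A. C. Paley, {\it On orthogonal matrices}, J. Math. and Phys. 12 (1933), 311--320.

\bibitem[S]{S} G. Szekeres, {\it On an extremum problem in the plane}, Amer. J. Math. 63 (1941), 208--210.

\bibitem[V]{V} R. Vershynin, {\it High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem[We]{We} L. R. Welch, {\it Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

\bibitem[Wi]{Wi} R. M. Wilson, {\it An existence theory for pairwise balanced designs, III}, J. Combin. Theory Ser. A 18 (1975), 71--79.

\bibitem[Z]{Z} D. Zakharov, {\it Acute sets}, arXiv:1705.01171.

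\end{thebibliography}
\end{document}
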